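# The Quantum Hall Transition in Drag: A Lower Bound on Inter-layer Friction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the Coulomb drag between two disordered Landau levels at a transition between quantum Hall plateaux. We work to second order in the inter-layer coupling and to all orders in the disorder. For particle-hole conjugate layers of non-interacting electrons whose wave packets spread at most diffusively, we prove that the drag is at least of order $T^{2+\epsilon}(\partial\sigma_{xy}/\partial\mu)^2$ for every $\epsilon>0$. If the slope of the Hall step diverges as $T^{-\kappa}$, this is $T^{2-2\kappa+\epsilon}$. For coherent layers $\kappa=1$, and the drag cannot vanish as any power of $T$, in contrast to the $T^{2-\eta}$ law of Shimshoni and Sondhi. A separate, non-rigorous field theory argument indicates that the multifractal exponent $\eta$ cancels from the drag and that the bound is saturated.

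---

A current in one electron layer pulls on the carriers of a neighboring layer, and the resulting voltage probes density fluctuations that ordinary transport does not see [1]. In the quantum Hall regime this drag peaks between the plateaux, where it can even change sign [2].

Its behavior at the transition itself was addressed by Shimshoni and Sondhi (SS) [3]. They inserted the critical density response of Chalker and Daniell [4] into the golden rule formula of Zheng and MacDonald [5]. For identical layers they obtained a trans-resistivity $\rho_t\sim T^{2-\eta}$, where $\eta$ is the exponent of anomalous diffusion.

It was later understood that drag is governed by a rectification coefficient rather than by the density response [6]. Von Oppen, Simon and Stern [7] showed that the golden rule tacitly takes the conductivity to be linear in the density, and they corrected it for layers with a local conductivity. Gornyi, Mirlin and von Oppen [8] treated high Landau levels in the self-consistent Born approximation. Neither method reaches the critical point, and to our knowledge no other drag exponent has been derived there.

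In this letter we return to the critical point, starting from the general second order formula [6–8]. For layers U and D with independent disorder, and with $\hbar=k_B=e=1$, it reads

$$
\sigma^t_{ij}=\frac{1}{16\pi T}\int\!\frac{d^2q}{(2\pi)^2}\int_{-\infty}^{\infty}\! d\omega\,
\frac{|W(q,\omega)|^2}{\sinh^2(\omega/2T)}\,
\Gamma^u_i(\mathbf q,\omega;B)\,\Gamma^d_j(\mathbf q,\omega;-B),
\qquad \hat\rho_t=\hat\rho_u\hat\sigma_t\hat\rho_d . \tag{1}
$$

Here $W$ is the inter-layer interaction. The vertex $\boldsymbol\Gamma$ is defined by the disorder-averaged dc current $\boldsymbol\Gamma|\phi|^2$ that a potential $\phi\,e^{i(\mathbf q\cdot\mathbf r-\omega t)}+{\rm c.c.}$ drives in one layer. We find that the critical drag is controlled by the sharpness of the Hall step:

$$
|\sigma_t|\sim T^2\,(\partial_\mu\sigma_{xy})^2\sim T^{2-2\kappa}. \tag{2}
$$

Our main result is a proof of the lower bound in Eq. (2), up to an arbitrarily small loss in the exponent. It assumes nothing about the critical three-point function $\boldsymbol\Gamma$. For the matching upper estimate, and for electrons that interact within a layer, we have only scaling arguments.

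We begin with diffusive layers, where the mechanism is easy to see. We then prove the bound for arbitrary disorder, apply it to the critical region, and explain what becomes of $\eta$. Interactions and the fractional effect come last.

**Diffusive Layers:** For a local conductivity tensor $\hat\sigma$ and a diffusion constant $D$, the vertex is [7]

$$
\boldsymbol\Gamma=2\,(\partial_\mu\hat\sigma)\,\mathbf q\;\omega\,{\rm Re}\,\frac{1}{Dq^2-i\omega}. \tag{3}
$$

Take $W\approx W_0$ and let $L_T=(D/T)^{1/2}$. In Eq. (1), the wave vectors $q\sim1/L_T$ contribute of order $W_0^2L_T^{-4}|\partial_\mu\sigma|^2$, where

$$|\partial_\mu\sigma|^2\equiv(\partial_\mu\sigma_{xx})^2+(\partial_\mu\sigma_{xy})^2 .$$

This has the form (2), and it will be large if $\partial_\mu\sigma_{xy}$ diverges.

Two obstacles prevent us from using this estimate at a transition. The conductivity is not local there on the scale $L_T$, so Eq. (3) fails. Moreover, the integrand of Eq. (1) has no fixed sign in general, so other wave vectors could cancel the contribution. We remove the first obstacle with a Ward identity and a smoothness estimate, and the second with a symmetry.

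**Arbitrary Disorder:** Each layer is a single Landau level, with Hamiltonian $H$ given by the projection of a random potential $V$. The potential is statistically homogeneous and isotropic, and it is bounded together with its derivatives. We measure lengths in magnetic lengths and energies in units of the level width, from the unperturbed level.

From now on $\mathbf r$ is the guiding center, whose components have a c-number commutator. We write $\mathbf v=i[H,\mathbf r]$ and $u=e^{i\mathbf q\cdot\mathbf r}$. A plane wave projects to $F(q)u$, where the form factor $F$ is continuous and $F(0)=1$.

Let $\tau$ be the disorder-averaged trace per unit area, and let $\|X\|_2^2=\tau(X^\dagger X)$. On statistically homogeneous operators $\tau$ is cyclic, vanishes on commutators with $\mathbf r$, and is invariant under conjugation by $u$. It also obeys $|\tau(XX'X'')|\le\|X\|_2\|X'\|_2\|X''\|$ [9].

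A dc response needs a relaxation rate $\gamma$. We introduce it in the usual way [9,10], by letting the density matrix relax toward instantaneous equilibrium in the applied potential $\varphi(t)$:

$$
\dot\varrho=-i[H+\varphi,\varrho]-\gamma\,\{\varrho-f(H+\varphi)\}, \tag{4}
$$

where $f$ is the Fermi function. The Kubo theory of non-interacting electrons is the limit of small $\gamma$. Our bound will allow $\gamma$ to be any power $T^p$ with $p\ge1$.

Define the mean future displacement $\mathbf Y$ and the mean final position $\mathbf Z$. In terms of these, the Kubo conductivity of this model, including the drift of the guiding centers, is

$$
\sigma_{ij}=\tau\big(i[Z_i,r_j]\,f(H)\big),\qquad
\mathbf Z=\mathbf r+\mathbf Y,\qquad
\mathbf Y=\int_0^\infty\! dt\,e^{-\gamma t}e^{iHt}\mathbf v\,e^{-iHt}. \tag{5}
$$

We call the layers *conjugate* if $V_u$ has the distribution of $-V_d$, $\mu_u=-\mu_d$, and the rates $\gamma$ are equal. Their partial fillings then add to one. Two identical layers with symmetric disorder at the band center, the critical case studied by SS, are conjugate.

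Our one dynamical hypothesis is a limit on the spreading of wave packets. Let ${\rm ad}_{\mathbf n}X=[\mathbf n\cdot\mathbf r,X]$ for a unit vector $\mathbf n$. We assume that, for some $z\ge1$ and constants $a_m$,

$$
\|{\rm ad}_{\mathbf n}^{\,m}\,e^{-iHt}\|_2\le a_m(1+|t|)^{m/z},\qquad m=1,2,\dots \tag{6}
$$

The square of the left side is proportional to the $2m$-th moment of the displacement in a time $t$.

For $z=1$, Eq. (6) always holds. Indeed, each ${\rm ad}_{\mathbf n}^kH$ is a projected derivative of $V$ and is bounded, and iterating Duhamel's formula produces at most $m$ time integrals. For $z=2$, Eq. (6) says that no wave packet outruns diffusion. This is the accepted, though unproved, behavior of the critical states [4], and it concerns small $q$, where $\eta$ plays no role.

*Theorem. Let the layers be conjugate and obey Eq. (6). Suppose that $|W(q,\omega)|\ge W_0q^{-s}$ for all $\omega$ and all $q$ below a fixed $q_0$, with $s=0$ for a screened interaction [11] or $s=1$ for the bare Coulomb interaction. Then $\hat\sigma_t$ is a scalar $\sigma_t\le0$. For every $p\ge1$ and $\epsilon>0$ there are constants $c,T_0>0$, independent of $\mu$ and $\gamma$, such that*

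$$
|\sigma_t|\;\ge\;c\,W_0^2\;T^{(4-2s)/z+\epsilon}\;|\partial_\mu\sigma|^2 \tag{7}
$$

*whenever $T<T_0$, $T^p\le\gamma\le T$ and $|\partial_\mu\sigma|\ge T^p$.*

The proof has five steps. Layer labels are dropped where only U is involved.

*(i) The vertex.* Put $\varphi=F\phi\,u\,e^{-i\omega t}+{\rm h.c.}$ and $\varrho=f(H+\varphi)+\delta\varrho$. The current operator is $i[H+\varphi,\mathbf r]$.

The first term of $\varrho$ carries no current. If $G'=f$, its current is $\tau(i[G(H+\varphi),\mathbf r])=0$. The second term is driven by $-\partial_tf(H+\varphi)$, which has zero time average.

Let $\mathcal LX=[H,X]$, and let $f^{[1]}$ be the derivative of $f(H)$ in the direction $u$. At first order the $e^{-i\omega t}$ component of $\delta\varrho$ is $\varrho_1$, and at second order its time average is $\varrho_2$:

$$
\varrho_1=i\omega F\phi\,(\gamma-i\omega+i\mathcal L)^{-1}f^{[1]},\qquad
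\varrho_2=(\gamma+i\mathcal L)^{-1}\big(-iF\phi^*[u^\dagger,\varrho_1]+{\rm h.c.}\big).
$$

The dc current is $\tau(\mathbf v\varrho_2)+2\,{\rm Re}\,F\phi^*\tau(i[u^\dagger,\mathbf r]\varrho_1)$. Since $\tau(\mathbf v(\gamma+i\mathcal L)^{-1}X)=\tau(\mathbf YX)$, the two terms combine into $2\,{\rm Re}\,F\phi^*\tau(i[u^\dagger,\mathbf Z]\varrho_1)$. Therefore

$$
\boldsymbol\Gamma=2F^2\omega\,{\rm Re}\!\int_0^\infty\! dt\,e^{(i\omega-\gamma)t}\,\mathbf C(\mathbf q,t),\qquad
\mathbf C=\tau\big([\mathbf Z,u^\dagger]\,e^{-iHt}f^{[1]}e^{iHt}\big). \tag{8}
$$

*(ii) The sign.* Complex conjugation reverses $B$, and $1-f(E-\mu)=f(\mu-E)$. Hence $\varrho\to1-\varrho^*$ maps a solution of Eq. (4) with parameters $(B,V,\mu,\varphi)$ to a solution with $(-B,-V,-\mu,-\varphi)$. A filled level carries no average current in $\varphi$, so this map reverses the current.

The vertex is insensitive to the sign of $\varphi$. For conjugate layers it follows that $\boldsymbol\Gamma^d(-B)=-\boldsymbol\Gamma^u(B)$. The tensor (1) is then symmetric, and by isotropy it is a scalar:

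$$
-\sigma_t=\frac{1}{32\pi T}\int\!\frac{d^2q}{(2\pi)^2}\int\! d\omega\,
\frac{|W|^2\,|\boldsymbol\Gamma|^2}{\sinh^2(\omega/2T)} . \tag{9}
$$

Any region of $\mathbf q$ now gives a lower bound. To exploit this, we average the vertex over thermal frequencies:

$$
\mathbf K(\mathbf q)\equiv\frac1{F^2}\int\!\frac{d\omega}{2\pi}\,e^{-\omega^2/2T^2}\,\frac{\boldsymbol\Gamma}{\omega}
=\sqrt{\frac2\pi}\;T\!\int_0^\infty\! dt\,e^{-\gamma t-T^2t^2/2}\,{\rm Re}\,\mathbf C(\mathbf q,t). \tag{10}
$$

The Cauchy–Schwarz inequality gives

$$
F^4|\mathbf K|^2\le\frac{c_0}{4\pi^2T}\int d\omega\,\frac{|\boldsymbol\Gamma|^2}{\sinh^2(\omega/2T)},\qquad
c_0=\int dx\,e^{-x^2}\,\frac{\sinh^2(x/2)}{x^2}.
$$

For any $\delta\le q_0$ small enough that $F^4\ge1/2$ on $q\le\delta$, we conclude that

$$
|\sigma_t|\ge\frac{W_0^2\,\delta^{-2s}}{64\pi c_0}\int_{q<\delta}d^2q\,|\mathbf K(\mathbf q)|^2 . \tag{11}
$$

*(iii) The Ward identity.* To first order in $q$, $[Z_i,u^\dagger]=-iq_j[Z_i,r_j]$. In the remaining factor of $\mathbf C$ we may thus set $q=0$, where $f^{[1]}=f'(H)=-\partial_\mu f(H)$ commutes with $H$. Comparison with Eq. (5) shows that $C_i=q_j\,\partial_\mu\sigma_{ij}+O(q^2)$ at every $t$. Hence

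$$
\mathbf K=\zeta\,(\partial_\mu\hat\sigma)\,\mathbf q+O(q^2),\qquad
\zeta=\sqrt{\frac2\pi}\int_0^\infty\! dx\,e^{-x^2/2-\gamma x/T}. \tag{12}
$$

For $\gamma\le T$, Jensen's inequality gives $\zeta\ge e^{-1}$.

*(iv) Smoothness.* Equation (12) is useful only if we know how far in $q$ it extends. The danger is that $\mathbf Y$ involves times of order $1/\gamma$, and hence lengths far greater than $L_T$. We now show that these long times do not enter the $q$ dependence.

Between eigenstates of $H$,

$$f^{[1]}_{\alpha\beta}=u_{\alpha\beta}\int_0^1d\lambda\,f'\big(\lambda E_\alpha+(1-\lambda)E_\beta\big).$$

The Fourier transform of $-f'$ is $k(t')=\pi Tt'/\sinh\pi Tt'$. Therefore

$$
e^{-iHt}f^{[1]}e^{iHt}=-\int\!\frac{dt'}{2\pi}\,k(t')\,e^{i\mu t'}\!\int_0^1\! d\lambda\;e^{-iHt_1}\,u\,e^{-iHt_2}, \tag{13}
$$

with $t_1=t+\lambda t'$ and $t_2=(1-\lambda)t'-t$.

Define $S_{\mathbf q}(t)=u^\dagger e^{-iHt}u$. Note also that $[\mathbf r,u^\dagger]=\mathbf b\,u^\dagger$, where the c-number $\mathbf b$ is linear in $\mathbf q$. The invariance of $\tau$ under conjugation by $u$ gives

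$$
\tau\big([\mathbf Z,u^\dagger]e^{-iHt_1}ue^{-iHt_2}\big)
=\tau\big((\mathbf Y+\mathbf b)\,S_{\mathbf q}(t_1)S_0(t_2)\big)-\tau\big(\mathbf Y\,S_0(t_1)S_{-\mathbf q}(t_2)\big). \tag{14}
$$

The operator $\mathbf Y$ is independent of $\mathbf q$, and $\|Y_i\|\le\|v_i\|/\gamma$. Along a ray $\mathbf q=q\mathbf n$,

$$
\partial_q^mS_{q\mathbf n}(t)=(-i)^m\,u^\dagger\big({\rm ad}_{\mathbf n}^{\,m}e^{-iHt}\big)u .
$$

By Eq. (6), for $q\le1$ the $m$-th derivative of Eq. (14) is at most a constant times $\gamma^{-1}(1+t+|t'|)^{m/z}$. The weights in Eqs. (10) and (13) decay at least exponentially for $t,|t'|\gg1/T$. Their total masses are $O(1)$ and $O(1/T)$ respectively. Thus, for $T\le1$,

$$
|\partial_q^m\mathbf K(q\mathbf n)|\le b_m\,\gamma^{-1}\,T^{-1-m/z}, \tag{15}
$$

with $b_m$ independent of $T$, $\gamma$ and $\mu$. The essential feature is that $1/\gamma$ appears only once, however large $m$ is.

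*(v) Interpolation.* On $[0,1]$ use the norm $\|g\|^2=\int_0^1|g(x)|^2x\,dx$. Polynomials of degree less than $m$ form a finite dimensional space, so they satisfy $\|P\|\ge\alpha_m|P'(0)|$ for some $\alpha_m>0$.

Apply this to the Taylor polynomial of $g(x)=\mathbf K(x\delta\mathbf n)$, and bound the remainder by Eq. (15). Isotropy gives $|(\partial_\mu\hat\sigma)\mathbf n|=|\partial_\mu\sigma|$, so

$$
\|g\|\ge\alpha_m\zeta\,\delta\,|\partial_\mu\sigma|-b_m\,\delta^m\gamma^{-1}T^{-1-m/z}. \tag{16}
$$

Choose $\delta=T^{1/z+\epsilon/4}$. Because $\gamma$ and $|\partial_\mu\sigma|$ are both at least $T^p$, the ratio of the second term to the first is at most a constant times $T^{(m-1)\epsilon/4-2p-2}$.

Fix $m$ so that $(m-1)\epsilon/4\ge2p+3$. Below some $T_0$ the ratio is then less than $1/2$, for every direction $\mathbf n$. The integral in Eq. (11) equals $\delta^2$ times the angular integral of $\|g\|^2$, so it exceeds a constant times $\delta^4|\partial_\mu\sigma|^2$. Since $\delta^{4-2s}\ge T^{(4-2s)/z+\epsilon}$, Eq. (7) follows. ∎

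The last step is an interpolation of Landau–Kolmogorov type. The overall strategy, which bounds a transport coefficient through the overlap of the current with a pair of conserved densities, resembles the lower bounds on diffusion constants in Ref. [12].

**Critical Region:** Take a screened interaction and $z=2$, as SS do. In the standard scaling theory [13], the Hall step at $T=0$ has a width $\gamma^{1/2\nu}$, where $\nu$ is the localization length exponent. Equation (5) averages this step over an energy range $T$. For $\gamma=T^p$, the slope at the band center therefore grows as $T^{-\kappa}$, and the theorem gives

$$
|\sigma_t|\ge c\,W_0^2\,T^{2-2\kappa+\epsilon},\qquad \kappa=\min(1,\,p/2\nu). \tag{17}
$$

The scaling form of the step is not essential. If $\sigma_{xy}$ changes by a fixed amount across a window of width $\Delta\lesssim1$, the mean value theorem places a $\mu$ in that window at which $|\sigma_t|\ge cW_0^2T^{2+\epsilon}/\Delta^2$. For the bare Coulomb interaction this last bound follows already from $z=1$, and so requires no hypothesis on transport.

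For identical layers at the band center, $\hat\rho_t=\sigma_t\hat\rho^{\,2}$, or

$$
\rho_t^{xx}=|\sigma_t|\,(\rho_{xy}^2-\rho_{xx}^2),\qquad
|\rho_t^{xy}|=2\,|\sigma_t\,\rho_{xx}\rho_{xy}| . \tag{18}
$$

This tensor structure is the one found for local conductors in Ref. [7]; here it is a consequence of symmetry alone. The conductivities are bounded at the transition, so the modulus of $\hat\rho_t$ also obeys the bound (17).

Equation (17) is incompatible with $T^{2-\eta}$ whenever $2\kappa>\eta$. With $\eta\approx0.5$ and $\nu\approx2.6$ [14], this means $p\gtrsim1.3$.

The conflict is greatest for coherent layers, $p>2\nu$, which correspond to the non-interacting theory of SS. There $\kappa=1$ and thermal averaging sends $\rho_{xx}$ to zero, so that

$$\rho_t^{xx}\ge c\,T^\epsilon\qquad\text{for every }\epsilon>0 .$$

The drag then does not vanish as any power of the temperature. A temperature independent peak also occurs in one dimension, at the conductance steps of quantum wires [15].

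The golden rule misses this effect for a simple reason. It corresponds to $\boldsymbol\Gamma=2(\hat\sigma/n)\,\mathbf q\,{\rm Im}\chi$, with $n$ the density and $\chi$ its response function. This replaces the divergent slope $\partial_\mu\hat\sigma$ in Eq. (12) by the finite quantity $(\hat\sigma/n)\,\partial_\mu n$.

Like the result of SS, these statements concern the term of order $W^2$. At fixed coupling, inter-layer scattering itself sets a floor under $\gamma$. The coherent regime will then give way, at the lowest temperatures, to one with $\kappa<1$.

**Short Wavelengths:** A lower bound leaves open whether wave vectors $q\gg1/L_T$ add a term $T^{2-\eta}$, which would matter when $2\kappa<\eta$. The following scaling argument indicates that they do not. It is not a proof.

We use Pruisken's sigma model [16], whose $N\times N$ matrix field satisfies $Q^2=1$ and ${\rm tr}\,Q=0$, with $N\to0$. When $qL_\omega\gg1$, where $L_\omega\sim|\omega|^{-1/2}$, the two density vertices $Q^a_c(\mathbf r)$ and $Q^b_d(\mathbf r')$ fuse into local operators.

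Since $\boldsymbol\Gamma$ is odd in $\mathbf q$, only operators odd under $(a,c)\leftrightarrow(b,d)$ can contribute. The multifractal operator, of dimension $-\eta$, is contained in $Q^a_cQ^b_d$. It is even under this exchange, and so is its gradient. Both therefore drop out, much as the multifractal enhancement cancels between the Hartree and Fock terms of a short-range interaction [17].

The leading odd vector operators have one gradient:

$$
O_\pm[X]=Q^a_cX^b_d\pm Q^b_cX^a_d\mp Q^a_dX^b_c-Q^b_dX^a_c , \tag{19}
$$

where $X$ is $\partial Q$ or $Q\partial Q$, and $\partial=\partial_x-i\partial_y$. They can mix only with the operators $I_\pm[X]$, obtained by replacing the explicit factor $Q$ with the unit matrix.

Both choices of $X$ have dimension exactly one as $N\to0$. The reason is that $Q$ has dimension zero, and the conserved current is a combination of the two. The dilatation operator acts as

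$$O_\pm[X]\to O_\pm[MX]+I_\pm[M'X],$$

where $M$ and $M'$ are $2\times2$ matrices on the span of the two $X$.

Now contract $b$ with $c$, an operation that commutes with dilatations. Using $QX=-XQ$ and ${\rm tr}\,X=0$, we find that $O_\pm[X]$ becomes $2QX$ and $I_\pm[X]$ becomes $\pm NX$. As $QX$ has dimension one,

$$2QX=2Q\,MX\pm N\,M'X+O(N).$$

At each order of perturbation theory $M'$ is finite as $N\to0$, so $M=1$. The operators (19) thus have dimension one, and $M'$ produces only logarithms, by the mechanism described by Cardy [18]. We assume that they remain the leading vector operators at the critical fixed point.

A sigma model with energy independent couplings is invariant under charge conjugation and does not rectify. The vertex is therefore proportional to the energy dependence of the couplings, of which the most relevant is that of $\sigma_{xy}$. This dependence can act at the scale $1/q$, where it carries a weight $q^{-1/\nu}$. It can also act on the long path to the current vertex, where it carries the weight $\omega\,\partial_\mu\sigma_{xy}$. Power counting with an operator of dimension one gives, up to logarithms,

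$$
|\boldsymbol\Gamma|\lesssim|\omega|\,q^{-1-1/\nu}+\omega^2q^{-3}\,|\partial_\mu\sigma_{xy}|\qquad(qL_\omega\gg1). \tag{20}
$$

The golden rule vertex instead behaves as $\omega q^{-1}(qL_\omega)^\eta$.

Both terms of Eq. (20) are square integrable at large $q$. Wave vectors of order the inverse layer spacing then contribute only $T^2$, up to logarithms. The drag is dominated by $q\sim1/L_T$ and $\omega\sim T$, where $|\boldsymbol\Gamma|\sim q\,|\partial_\mu\sigma_{xy}|$. This yields Eq. (2), so the exponent in Eq. (17) should be exact for every $\kappa>0$.

**Interacting Layers:** Steps (i)–(iii) carry over when Eq. (4) is read as an equation for the many-body density matrix, with $u$ and $\mathbf r$ summed over particles. For long-range forces, $\varphi$ is the screened potential. Two-body interactions within a Landau level are invariant under conjugation, up to a shift of $\mu$ [19], which preserves Eq. (9). Equation (12) uses only that $u$ at $q=0$ commutes with $H$, which is conservation of particle number.

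We have not proved the smoothness estimate (15) in this case. If we assume dynamic scaling instead, so that $\mathbf K$ follows its linear term up to $q\sim T^{1/z}$, then Eq. (11) gives Eq. (7) with $\epsilon=0$. The screened case $(z,s)=(2,0)$ and the Coulomb case $(z,s)=(1,1)$ both lead to $|\sigma_t|\gtrsim T^{2-2\kappa}$.

A recent experiment found $\kappa\approx0.22$ when two adjacent layers were simultaneously at plateau transitions [20]. For this value Eq. (2) gives $T^{1.56}$, which is numerically close to $T^{2-\eta}$. A sharper test is the Hall drag of Eq. (18), which vanishes in the golden rule.

None of the reasoning in this last section requires the plateaux to be integer. Under the same scaling assumption, the bound applies to conjugate fractional transitions, for example with one layer between $1/3$ and $2/5$ and the other between $2/3$ and $3/5$.
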